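# LEBESGUE APPROXIMATION OF SUPERPROCESSES WITH ARBITRARY BRANCHING

Claude

*Autonomous unpublished manuscript*

Let $\xi$ be a super-Brownian motion in $\mathbb R^d$ with an arbitrary branching mechanism of finite mean. We show that $\xi_t$ is the a.s. limit of normalized Lebesgue measures on the $\varepsilon$-neighborhoods of its support if and only if the support has volume zero. No scaling, regular variation or second moment is assumed, and the critical dimensions are included. The same condition yields exact asymptotics for the probability of hitting a small ball, and convergence of the corresponding conditional distributions to the Palm distribution. Under a slight strengthening of the condition for compact range, the Lebesgue approximation holds at all times simultaneously, with limit $\xi_{t-}$. We also find the order of the normalizing function for every mechanism.

**1. Introduction.** A *branching mechanism* is here a nonlinear function of the form
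$$\psi(z)=az+bz^2+\int_0^\infty(e^{-zr}-1+zr)\,\pi(dr),\qquad z\ge0,$$
where $a\in\mathbb R$, $b\ge0$ and $\int(r\wedge r^2)\pi(dr)<\infty$. The associated super-Brownian motion, or *$\psi$-process*, is the weakly rcll Markov process $\xi$ of bounded measures on $\mathbb R^d$ with $E_\mu\exp(-\xi_tf)=\exp(-\mu U_tf)$. Here $v(t)=U_tf$ is the mild solution of $\dot v=\frac12\Delta v-\psi(v)$ with $v(0)=f\ge0$. The choice $\psi(z)=z^2$ gives the Dawson–Watanabe (DW) process.

Write $\xi_t^\varepsilon$ for Lebesgue measure $\lambda^d$ restricted to the $\varepsilon$-neighborhood of $\operatorname{supp}\xi_t$. A *Lebesgue approximation* recovers $\xi_t$ as the limit of deterministic multiples of $\xi_t^\varepsilon$, and so shows that the measure is a function of its support. The model for such results is Kingman's description [11] of the local time of a regenerative set, which needs no regularity of the underlying Lévy measure. The analogy between local times and superprocesses is central to the program of Kallenberg [8].

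For superprocesses, the approximation has been established only for certain self-similar mechanisms. The DW-process was treated by Tribe [20] for $d\ge3$ and by Kallenberg [8] for $d=2$. Perkins [18] obtained a version valid at all times when $d\ge3$, and deduced the strong Markov property of the support. The case $\psi(z)=z^{1+\beta}$ with $\beta<1$ and $d>2/\beta$ was treated at fixed times by X. He [6]. These proofs start from sharp hitting estimates specific to the mechanism (cf. [2, 4, 13]). The alternative recovery of $\xi_t$ as an exact Hausdorff measure [3, 14] concerns the DW-process.

Our main result is an analogue of Kingman's theorem for all $\psi$-processes. Put
$$v_\varepsilon(t,x)=-\log P_{\delta_x}\{\xi_tB_0^\varepsilon=0\},\qquad V_\varepsilon=e^a\int v_\varepsilon(1,x)\,dx,$$
where $B_x^r$ is the open ball with center $x$ and radius $r$. In Theorem 5.1 we prove that
$$\xi_t^\varepsilon/V_\varepsilon\to\xi_t\quad\text{a.s. and in }L^1$$
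whenever $\lambda^d(\operatorname{supp}\xi_t)=0$ a.s., and that no normalization works otherwise. Thus, a support of volume zero always determines the measure, and is itself a Markov process. Theorem 3.4 shows that the same hypothesis gives exact hitting asymptotics and a local approximation of the Palm distributions (cf. [8, 9] for the DW-process).

In Theorem 6.3 we show that, outside a single null set,
$$\xi_t^\varepsilon/V_\varepsilon\to\xi_{t-}\quad\text{for every }t>0.$$
The left limit appears because a new atom is not seen in the support at the instant of its creation. For this result we assume in addition that
$$\psi(z)\ge z(\log z)^{2+\sigma}\quad\text{for some }\sigma>0\text{ and all large }z.\tag{1}$$
By Sheu's criterion [19], a mechanism of order $z(\log z)^2$ already fails to have compact range. We do not know whether (1) can be removed.

Theorem 7.1 expresses the zero-volume condition and the order of $V_\varepsilon$ in terms of $\psi$. When $\psi$ is regularly varying with index greater than 1, the condition becomes $\int_1^\infty\psi(z)z^{-2-2/d}dz=\infty$. This integral is familiar from the study of point singularities of the evolution equation [1, 17]. In particular, all our results apply to stable branching in the critical dimension $d=2/\beta$.

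Unlike earlier proofs, ours does not begin by computing the hitting probabilities. We show that, if they tend to zero at all, then $v_\varepsilon$ evolves almost linearly from a time $r^2$ onward, where $r^{d-1}\asymp V_\varepsilon$. A cluster of that age occupies a region of volume about $r^d$, which is negligible compared with $V_\varepsilon$. All dependence on the fine structure of $\psi$ is then confined to clusters that are too small to matter individually. The decomposition of $\xi_t^\varepsilon$ into cluster contributions and the interpolation in $\varepsilon$ are taken from [8].

Norms $\|\cdot\|$ denote total mass for measures and supremum for functions. We write $\mu f=\int f\,d\mu$, let $p_t$ be the Brownian transition density, and write $v(t,r)$ for the value of a radial function at $|x|=r$. The relations $\lesssim$ and $\asymp$ hold up to constants that may depend on $d$, $\psi$ and parameters declared fixed, but never on $\varepsilon$.

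Section 2 collects some tools. Section 3 establishes the linear regime and the hitting asymptotics, and Section 4 gives exponential bounds for the neighborhood measures. The approximations at a fixed time and at all times are proved in Sections 5 and 6. Section 7, on which the earlier sections do not depend, identifies the normalization.

**2. Preliminaries.** We refer to [15] for the standard properties of $\psi$-processes. The process is strong Markov and quasi-left-continuous, and it is continuous when $\pi=0$. We have $E_\mu\xi_tf=e^{-at}\mu(p_t*f)$, and $e^{at}\|\xi_t\|$ is a martingale. The $U_t$ form a monotone semigroup, which extends by monotone convergence to functions with values in $[0,\infty]$.

Since $\psi'$ is increasing and concave, so is
$$\varphi(z)=\psi(z)/z-a=\int_0^1(\psi'(uz)-a)\,du.$$
Moreover, $\varphi(0)=0$ and $\varphi(z)>0$ for $z>0$. Hence,
$$\varphi(cz)\le c\varphi(z)\quad(c\ge1),\qquad \psi'(y+z)-\psi'(y)\le\psi'(z)-a\le2\varphi(z).\tag{2}$$
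Let $v(t)=U_tf$ with $f$ bounded. For a Brownian motion $X$ and an optional time $\tau\le t$, the Feynman–Kac formula gives
$$v(t,x)=E_x\Big[v(t-\tau,X_\tau)\exp\Big(-a\tau-\int_0^\tau\varphi(v(t-s,X_s))\,ds\Big)\Big].\tag{3}$$
In particular,
$$\exp\Big(-\int_0^t\varphi(\|U_sf\|)\,ds\Big)\,p_t*f\le e^{at}U_tf\le p_t*f.\tag{4}$$

Let $\mathcal F_\varepsilon$ be the class of smooth, radially nonincreasing functions $f\ge0$ with compact support in $B_0^\varepsilon$. Then $v_\varepsilon(t)$ is an increasing limit of functions $U_tf$ with $f\in\mathcal F_\varepsilon$, and
$$P_\mu\{\xi_tB_x^\varepsilon=0\}=\exp\big(-(\mu*v_\varepsilon(t))(x)\big).\tag{5}$$
Our first lemma says that these functions are never more peaked than the heat kernel.

LEMMA 2.1. *Let $v(t)=U_tf$ with $f\in\mathcal F_\varepsilon$, or let $v=v_\varepsilon$. Then for $t>0$, the function $v(t,x)$ is nonincreasing in $|x|$, and $v(t,x)/p_t(x)$ is nondecreasing in $|x|$.*

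PROOF. It suffices to consider $U_tf$, which is radial and has Gaussian decay by (4). Both $\partial_1$ and $t\partial_1+x_1$ commute with $\partial_t-\frac12\Delta$. Thus, $g=-\partial_1v$ and $g=t\partial_1v+x_1v$ are mild solutions of
$$\dot g=\tfrac12\Delta g-\psi'(v)g+F,$$
with $F=0$ and $F=x_1(v\psi'(v)-\psi(v))$, respectively. They are odd in $x_1$ and bounded on finite time intervals. On $\{x_1>0\}$ we have $g(0)\ge0$, and also $F\ge0$ by the convexity of $\psi$. The Feynman–Kac formula for Brownian motion killed on $\{x_1=0\}$ yields $g\ge0$ on this half-space, which gives both assertions. □

The following inequality is well known (cf. [21]).

LEMMA 2.2. *Let $\zeta$ be a Poisson process with bounded intensity $\nu$. Let $F$ be a functional that increases by an amount in $[0,g(y)]$ when a point $y$ is added, where $\nu g<\infty$. Then*
$$\log E\exp\{\theta(F(\zeta)-EF(\zeta))\}\le\nu(e^{\theta g}-1-\theta g),\qquad\theta\in\mathbb R.$$

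PROOF. Attach independent uniform times in $[0,1]$ to the points, and let $M$ be the martingale generated by $F(\zeta)$. A point $y$ at time $u$ gives a jump $D_u(y)\in[0,g(y)]$, where $D$ is predictable. When the asserted bound is finite,
$$\exp\Big(\theta M_t-\int_0^t\nu(e^{\theta D_u}-1-\theta D_u)\,du\Big)$$
is a positive local martingale. It remains to note that $e^{\theta x}-1-\theta x$ is nondecreasing in $x\ge0$. □

For any measure $\mu$, let $\mu^\varepsilon$ have Lebesgue density $1\{\mu B_x^\varepsilon>0\}$. We need Kneser's inequality [12],
$$\|\mu^{c\varepsilon}\|\le c^d\|\mu^\varepsilon\|,\qquad c\ge1.\tag{6}$$
For a finite support, it follows by contracting each Voronoi cell toward its center. The general case follows by approximating the support from within by finite sets.

**3. Hitting asymptotics.** Say that $\xi$ has *null support* if $\lambda^d(\operatorname{supp}\xi_T)=0$ a.s. $P_\mu$ for some $T>0$ and $\mu\ne0$. Here we show that this qualitative property forces precise estimates. For fixed $T>0$ and $v$ as in Lemma 2.1, put
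$$W(r)=r^d\sup_{0\le s\le T}v(s,r).$$

LEMMA 3.1. *Let $m,r>0$, and let $s$ and $u$ range over a fixed bounded interval.*

(i) *If $\varepsilon\le r\le\sqrt T$ and $W(r)\le m$, then*
$$v(s,x)\lesssim m\,p_{2(s\vee r^2)}(x)\quad\text{whenever }s\ge r^2\text{ or }|x|\ge r.$$

(ii) *If $v(s,r)\ge mr^{-d}$, then for a constant $C$,*
$$v(s+u)\gtrsim mr^{-d}\exp\Big(-C\int_0^u\varphi\big(m(r^2\vee t)^{-d/2}\big)dt\Big)\,p_u*1_{B_0^r}.$$

PROOF. (i) For $s\le r^2$ and $|x|\ge r$, apply (3), stopping when $|X|=r$ or at time $s$. Since $v(0)=0$ outside $B_0^r$,
$$v(s,x)\lesssim mr^{-d}e^{-(|x|-r)^2/2r^2}\lesssim m\,p_{2r^2}(x).$$
Lemma 2.1 gives $\|v(r^2)\|\le e^{1/2}v(r^2,r)\le e^{1/2}mr^{-d}$. Hence, $v(r^2)\lesssim mp_{2r^2}$ everywhere. For $s\ge r^2$, (4) now yields $v(s)\lesssim mp_{s+r^2}\lesssim mp_{2s}$.

(ii) By Lemma 2.1 we have $v(s)\ge g=mr^{-d}1_{B_0^r}$, and so $v(s+u)\ge U_ug$. Since $\|U_tg\|\lesssim m(r^2\vee t)^{-d/2}$, the claim follows from (2) and (4). □

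We turn to the key estimate of the paper.

LEMMA 3.2. *Let $\xi$ have null support. Then $d\ge2$ and $0<V_\varepsilon\to0$. Furthermore, for small $\varepsilon$ there are numbers $r=r_\varepsilon\ge\varepsilon$ with $r^{d-1}\asymp V_\varepsilon$ such that, for any fixed $T'$ and uniformly in $s\in[r^2,T']$:*

(i) $v_\varepsilon(s)\lesssim V_\varepsilon p_{2s}$,

(ii) $\int_{r^2}^{T'}\varphi(\|v_\varepsilon(t)\|)\,dt\to0$,

(iii) $e^{as}\lambda^dv_\varepsilon(s)\sim V_\varepsilon$.

PROOF. Choose $T$ and $\mu$ as in the definition of null support, and put $\delta=v_\varepsilon(T,0)>0$. By Fubini's theorem, some point $x$ lies a.s. outside $\operatorname{supp}\xi_T$. Then (5) and Lemma 2.1 give
$$\delta\int e^{-|x-y|^2/2T}\mu(dy)\le(\mu*v_\varepsilon(T))(x)\to0,$$
and so $\delta\to0$.

Let $W$ be formed from $v_\varepsilon$, so that $W=\infty$ on $(0,\varepsilon)$. Since $\varphi(z)\le\varphi(1)(1+z)$, Lemma 3.1(ii) provides constants $c,C>0$ such that, for all $r\le1$ and $m>0$,
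$$W(r)>m\quad\Longrightarrow\quad\delta\ge cm\exp\Big(-Cm\int_0^T(r^2\vee t)^{-d/2}dt\Big).\tag{7}$$
For $d=1$ the integral is bounded, and the choice $r=\varepsilon/2$, $m=1$ contradicts $\delta\to0$. Thus $d\ge2$, and the integral is $\lesssim r^{3/2-d}$.

Now take $r=\delta^{1/(d-1)}$ and $m=2\delta/c$. The lower bound in (7) becomes $2\delta\exp(-O(r^{1/2}))$, which exceeds $\delta$ for small $\varepsilon$. Therefore $W(r)\le2\delta/c$, and in particular $r\ge\varepsilon$. Lemma 3.1(i) gives $v_\varepsilon(s)\lesssim\delta p_{2s}$ on $[r^2,T']$.

It follows that $\int_{r^2}^{T'}\|v_\varepsilon(t)\|dt\lesssim r^{1/2}$. By (2) we have $\varphi(z)\le\varphi(y)(1+z/y)$ for every $y>0$, and (ii) follows as we let $\varepsilon\to0$ and then $y\to0$. Hence, by (4),
$$e^{at}v_\varepsilon(t)=(1+o(1))\,e^{as}p_{t-s}*v_\varepsilon(s),\qquad r^2\le s\le t\le T',\tag{8}$$
uniformly in space and time. Taking $T'\ge1\vee T$ and integrating gives (iii). Finally,
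$$V_\varepsilon\lesssim\delta\lesssim\lambda^dv_\varepsilon(T/2)\lesssim V_\varepsilon,$$
which proves the remaining assertions. □

We shall need the cluster representation, along with a bound on the second moment. The device of deriving the latter from a one-point estimate is also used in [6].

LEMMA 3.3. *Let $\xi$ have null support. For every $h>0$ there is a bounded measure $Q_h$ on the nonzero measures such that, under $P_\mu$, the state $\xi_h$ is distributed as the sum of clusters $\eta_i$ shifted by $x_i$, where the pairs $(x_i,\eta_i)$ form a Poisson process with intensity $\mu\otimes Q_h$. Moreover:*

(i) $Q_h\{\eta B_x^\varepsilon>0\}=v_\varepsilon(h,x)$,

(ii) $\varepsilon^d\lesssim V_\varepsilon\le V_{c\varepsilon}\le c^dV_\varepsilon$ *for $c\ge1$,*

(iii) $Q_s\|\eta^\varepsilon\|^2\lesssim V_\varepsilon^2r_\varepsilon$ *for $s=r_\varepsilon^2$ and small $\varepsilon$.*

PROOF. Let $Q_h$ be the Lévy measure of the infinitely divisible random measure $\xi_h$ under $P_{\delta_0}$ (cf. [10], Chapter 3). There is no deterministic component, since $v_\varepsilon(h)$ is finite everywhere for small $\varepsilon$. This gives the representation and (i). Thus, $Q_h\|\eta^\varepsilon\|=\lambda^dv_\varepsilon(h)$, which is finite for small $\varepsilon$. Since $\|\eta^\varepsilon\|\ge\lambda^dB_0^\varepsilon$, the measure $Q_h$ is bounded, and (ii) follows with the aid of (6). Finally, Lemma 3.2(i) yields
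$$Q_s\|\eta^\varepsilon\|^2\le\iint v_\varepsilon(s,x)\wedge v_\varepsilon(s,y)\,dx\,dy\lesssim V_\varepsilon s^{d/2}\asymp V_\varepsilon^2r_\varepsilon.\qquad\square$$

Write $P_\mu^x$ for the Palm distribution of $\xi_t$ at $x$, in the version that is weakly continuous in $x$.

THEOREM 3.4. *Let $\xi$ have null support. Then for any $t>0$ and $\mu\ne0$, we have as $\varepsilon\to0$:*

(i) $V_\varepsilon^{-1}P_\mu\{\xi_tB_x^\varepsilon>0\}\to e^{-at}(\mu*p_t)(x)$, *uniformly in $x$,*

(ii) $P_\mu[\xi_t\in\cdot\mid\xi_tB_x^\varepsilon>0]\to P_\mu^x$ *weakly, for every $x$.*

PROOF. (i) Put $s=r_\varepsilon^2$. By Lemma 3.2, the measures with densities $v_\varepsilon(s)/V_\varepsilon$ converge weakly to $\delta_0$. Thus, (8) gives $v_\varepsilon(t)/V_\varepsilon\to e^{-at}p_t$ uniformly, and we may apply (5).

(ii) Fix a bounded, continuous $f\ge0$, and define
$$k_s(y,x)=p_{t-s}(y-x)\,E\exp\Big(-\int_s^t\psi'(U_uf(X_u))\,du\Big),$$
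where $X$ is a Brownian bridge on $[s,t]$ from $x$ to $y$. This kernel is bounded and jointly continuous for $s\le t/2$. Differentiating the Laplace functional at $f$ gives
$$E_\mu^xe^{-\xi_tf}=e^{-\mu U_tf}\,\frac{\int k_0(y,x)\,\mu(dy)}{e^{-at}(\mu*p_t)(x)}\tag{9}$$
for almost every $x$. The right-hand side is continuous in $x$ and tends to 1 as $\|f\|\to0$, so it defines the continuous version.

By shifting, we may take $x=0$. Put $D(u)=U_u(f+\infty\cdot1_{B_0^\varepsilon})-U_uf$. Then
$$E_\mu[e^{-\xi_tf};\,\xi_tB_0^\varepsilon>0]=e^{-\mu U_tf}(1-e^{-\mu D(t)}),$$
and $D(u,y)=Q_u[e^{-\eta f(y+\cdot)};\,\eta B_{-y}^\varepsilon>0]\le v_\varepsilon(u,y)$. By Cauchy's inequality and Lemma 3.3(iii),
$$\lambda^d(v_\varepsilon(s)-D(s))\le Q_s\big[(1-e^{-\|f\|\|\eta\|})\|\eta^\varepsilon\|\big]\le\big(\|f\|\,Q_s\|\eta\|\;Q_s\|\eta^\varepsilon\|^2\big)^{1/2}=o(V_\varepsilon).$$
Hence, the measures with densities $D(s)/V_\varepsilon$ also converge weakly to $\delta_0$. On $[s,t]$, the function $D$ solves a linear heat equation whose killing rate lies between $\psi'(U_uf)$ and $\psi'(U_uf)+2\varphi(\|v_\varepsilon(u)\|)$, by (2). Lemma 3.2(ii) then gives $\mu D(t)/V_\varepsilon\to\int k_0(y,0)\mu(dy)$. By (i), the conditional Laplace functionals converge to (9). □

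**4. Neighborhood measures.** Here we bound the probability that $\xi_t^\varepsilon/V_\varepsilon$ differs appreciably from a slightly earlier state. We use different time lags for the upper and lower bounds. This makes it unnecessary to truncate the jumps, although $\xi_t$ may have no moments of order greater than one.

PROPOSITION 4.1. *Let $\xi$ have null support, and put $s=r_\varepsilon^2$ and $h=r_\varepsilon^{1/2}$. Fix $L,\gamma>0$ and a uniformly continuous $f:\mathbb R^d\to[0,1]$. Then there is a $c>0$ such that, for small $\varepsilon$ and all $\mu$ with $\|\mu\|\le L$:*

(i) $P_\mu\{\xi_s^\varepsilon f>V_\varepsilon(\mu f+\gamma)\}\le\exp(-V_\varepsilon^{-c})$,

(ii) $P_\mu\{\xi_h^\varepsilon f<V_\varepsilon(\mu f-\gamma)\}\le\exp(-V_\varepsilon^{-c})$.

PROOF. Write $V=V_\varepsilon$ and $r=r_\varepsilon$. By Lemma 3.2(i) and (iii),
$$\|V^{-1}v_\varepsilon(u)*f-f\|\to0,\qquad u\in\{s,h\}.\tag{10}$$

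(i) Put $\ell=r^{1-1/(2d)}$, so that $\ell^2/s=r^{-1/d}$ and $\ell^d\asymp Vr^{1/2}$. The cluster representation gives $\xi_s^\varepsilon f\le Z+Z'$, where
$$Z=\sum_i\int_{|y|<\ell}f(x_i+y)\,\eta_i^\varepsilon(dy),\qquad Z'=\sum_i\eta_i^\varepsilon\{|y|\ge\ell\}.$$
Lemma 3.2(i) yields $EZ'\lesssim V\exp(-r^{-1/d}/8)$. Hence,
$$P\{Z'>\gamma V/3\}\lesssim\exp(-r^{-1/d}/8).$$
By (10) we have $EZ\le V(\mu f+\gamma/3)$ for small $\varepsilon$. Each term of $Z$ is $\lesssim\ell^d$. Applying Lemmas 2.2 and 3.3(iii) with $\theta=\ell^{-d}$, we get
$$\log Ee^{\theta(Z-EZ)}\lesssim\theta^2Q_s\|\eta^\varepsilon\|^2\lesssim1.$$
Thus, $P\{Z>EZ+\gamma V/3\}\lesssim e^{-\gamma\theta V/3}$, where $\theta V\asymp r^{-1/2}$. This proves (i).

(ii) Now take $\theta=r^{-1/4}/V$, and put $\chi(y)=e^{-y}-1+y$, which is increasing on $\mathbb R_+$. We claim that
$$Q_h\chi(\theta\|\eta^\varepsilon\|)\lesssim1.\tag{11}$$
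Define $z=\theta Q_s\|\eta^\varepsilon\|$ and $z'=Q_s(1-e^{-\theta\|\eta^\varepsilon\|})$. Then $z\lesssim r^{-1/4}$, and $0\le z-z'\lesssim r^{1/2}$ by Lemma 3.3(iii).

Start the process from $y\delta_0$, where $y>0$. Given $\xi_{h-s}$, represent $\xi_h$ by clusters $\eta_i$ of age $s$, and put $N=\sum_i\|\eta_i^\varepsilon\|\ge\|\xi_h^\varepsilon\|$. The conditional means of $e^{-\theta N}$ and $\theta N$ are $\exp(-z'\|\xi_{h-s}\|)$ and $z\|\xi_{h-s}\|$. Therefore,
$$E_{y\delta_0}\chi(\theta\|\xi_h^\varepsilon\|)\le\exp(-yU_{h-s}z')-1+yze^{-a(h-s)}.$$
Restricting to the event that there is exactly one cluster of age $h$, we see that the left-hand side is at least $ye^{-y\|Q_h\|}Q_h\chi(\theta\|\eta^\varepsilon\|)$. Divide by $y$, let $y\to0$, and use (2) and (4) to get
$$Q_h\chi(\theta\|\eta^\varepsilon\|)\le ze^{-a(h-s)}-U_{h-s}z'\lesssim(z-z')+hz(1+z)\lesssim1.$$
This proves (11).

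Adding a cluster $\eta$ of age $h$ increases $\xi_h^\varepsilon f$ by an amount in $[0,\|\eta^\varepsilon\|]$. Lemma 2.2 with parameter $-\theta$ and (11) give
$$P_\mu\{\xi_h^\varepsilon f<E_\mu\xi_h^\varepsilon f-\gamma V/2\}\lesssim\exp(-\gamma r^{-1/4}/2).$$
Finally, $\|\mu*v_\varepsilon(h)\|\lesssim Vh^{-d/2}\asymp r^{3d/4-1}\to0$. Hence, by (5) and (10),
$$E_\mu\xi_h^\varepsilon f=\lambda^d\big[f(1-e^{-\mu*v_\varepsilon(h)})\big]=V(\mu f+o(1)),$$
uniformly for $\|\mu\|\le L$. □

**5. Lebesgue approximation.** We can now prove our main result.

THEOREM 5.1. *For any branching mechanism $\psi$ and dimension $d$, these conditions are equivalent:*

(i) *$\lambda^d(\operatorname{supp}\xi_t)=0$ a.s. $P_\mu$ for some $t>0$ and $\mu\ne0$,*

(ii) *$V_\varepsilon\to0$ as $\varepsilon\to0$,*

(iii) *$V_\varepsilon<\infty$, and $\xi_t^\varepsilon/V_\varepsilon\to\xi_t$ weakly, a.s. $P_\mu$, for every $t>0$ and $\mu$,*

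(iv) *$c_\varepsilon\xi_t^\varepsilon\to\xi_t$ vaguely in $P_\mu$-probability, for some $t>0$, $\mu\ne0$ and constants $c_\varepsilon>0$.*

*In that case, $\xi_t^\varepsilon f/V_\varepsilon\to\xi_tf$ in $L^1$ for every bounded, continuous $f$.*

PROOF. Lemma 3.2 shows that (i) implies (ii). The converse holds since $E_{\delta_0}\|\xi_1^\varepsilon\|\le e^{-a}V_\varepsilon$.

Assume (i), and fix $q\in(0,1)$. By Lemma 3.3(ii), the function $V$ is finite, continuous and nondecreasing. For large $n$ we may then choose $\varepsilon_n\downarrow0$ with $V_{\varepsilon_n}=q^n$. Let $s_n$ and $h_n$ be the associated lags in Proposition 4.1, and let $f$ and $\gamma$ be as in that result. Apply the Markov property at $t-s_n$ and $t-h_n$. By the Borel–Cantelli lemma, we have a.s. on $\{\sup_{u\le t}\|\xi_u\|\le L\}$
$$\xi_{t-h_n}f-\gamma\le q^{-n}\xi_t^{\varepsilon_n}f\le\xi_{t-s_n}f+\gamma\tag{12}$$
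for all large $n$. Since $L$ and $\gamma$ are arbitrary and $\xi_{t-}=\xi_t$ a.s., the middle term tends a.s. to $\xi_tf$.

For $\varepsilon_{n+1}\le\varepsilon\le\varepsilon_n$, monotonicity gives
$$q^{-n}\xi_t^{\varepsilon_{n+1}}f\le\xi_t^\varepsilon f/V_\varepsilon\le q^{-n-1}\xi_t^{\varepsilon_n}f.$$
Letting $q\to1$ along a sequence, and using a countable convergence-determining class of functions $f$, we obtain (iii).

By (5) and Lemma 3.2(iii), we also have $\limsup E_\mu\|\xi_t^\varepsilon\|/V_\varepsilon\le E_\mu\|\xi_t\|$. Together with the a.s. convergence, this gives $L^1$-convergence of the total masses, and the last assertion follows.

Clearly (iii) implies (iv). Now assume (iv), and suppose that (i) fails. The measures $\xi_t^\varepsilon$ decrease to the restriction $\xi_t^0$ of $\lambda^d$ to $\operatorname{supp}\xi_t$, which is nonzero with positive probability. Hence, $c_\varepsilon$ stays bounded as $\varepsilon\to0$. Passing to a subsequence, we get $\xi_t=c\xi_t^0\le c\lambda^d$ a.s. for some constant $c$. For any continuous $f\ge0$ with compact support, the variable $\xi_tf$ is then bounded and infinitely divisible, hence constant. This is impossible for $f\ne0$, since (3) gives $-\log E_\mu e^{-\xi_tf}<E_\mu\xi_tf$. □

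Assume that the conditions of the theorem hold. For a closed set $S$, define $\Lambda(S)$ as the vague limit along $\varepsilon=1/n$ of $V_\varepsilon^{-1}\lambda^d$ restricted to the $\varepsilon$-neighborhood of $S$, and put $\Lambda(S)=0$ if there is no limit. This map is measurable and depends only on $d$ and $\psi$. Writing $S_t=\operatorname{supp}\xi_t$, we get the following from the Markov property of $\xi$.

COROLLARY 5.2. *If $\xi$ has null support, then $\xi_t=\Lambda(S_t)$ a.s. for every $t>0$, and $(S_t)_{t>0}$ is a Markov process with transition kernels $P_{\Lambda(S)}\{S_t\in\cdot\}$.*

**6. Approximation at all times.** Throughout this section, we assume that $\xi$ has null support and satisfies (1). Proposition 4.1 controls any grid of times whose size is a power of $1/V_\varepsilon$. This is not enough, since the support changes on time scales of order $\varepsilon^2$, while $V_\varepsilon$ may decay very slowly. We close the gap by a one-sided chaining argument.

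Part (i) of the next lemma follows the occupation time method of Iscoe [7]. Related bounds for general mechanisms appear in [22].

LEMMA 6.1. *There is an integer $K\ge4$ such that, for small $\delta,h>0$ and all $\varepsilon>0$:*

(i) *if $\mu B_x^{\varepsilon+\delta}=0$, then*
$$P_\mu\{\xi_uB_x^\varepsilon=0\text{ for all }u\le2\delta^K\}\ge\exp(-\|\mu\|e^{-1/\delta}),$$

(ii) *$v_\varepsilon(h)\le(1+h)\,v_\varepsilon(h+u)$ for $0\le u\le h^6$.*

PROOF. (i) Let $g$ be smooth, positive on $B_x^\varepsilon$ and zero elsewhere. Then
$$E_\mu\exp\Big(-n\int_0^t\xi_ug\,du\Big)=e^{-\mu w(t)},$$
where $\dot w=\frac12\Delta w-\psi(w)+ng$ and $w(0)=0$. Given $y\notin B_x^{\varepsilon+\delta}$, choose coordinates such that $y_1\ge\delta$ and $B_x^\varepsilon$ lies in the half-space where the first coordinate is negative.

Put $\kappa=2/\sigma$ and $H(\rho)=\exp(A(1+\rho^{-\kappa}))$ for $\rho>0$. Since $\kappa(2+\sigma)=2\kappa+2$, we have $H''/H\lesssim A^2(1+\rho^{-\kappa})^{2+\sigma}$ for $A\ge1$. By (1), we may fix $A$ so large that $\frac12H''\le\psi(H)$. Since $w$ is bounded on finite time intervals and $H(0+)=\infty$, the maximum principle gives $w\le H$ on the positive half-space, where $H$ is evaluated at the first coordinate.

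Now apply the Feynman–Kac formula, stopping when that coordinate reaches $\delta/2$. We get
$$w(t,y)\le e^{|a|t}H(\delta/2)\,e^{-\delta^2/8t}.$$
For $t=3\delta^K$ with $K>\kappa+3$, this is at most $e^{-1/\delta}$ when $\delta$ is small. Let $n\to\infty$ and use the right-continuity of $\xi$.

(ii) For small $t$ we have $v_\varepsilon(t)\le\bar v(t)$, where $\int_{\bar v(t)}^\infty dz/\psi(z)=t$. By (1),
$$t\le2\varphi(\bar v(t))^{-1/2}\int_{\bar v(t)}^\infty\frac{dz}{z\sqrt{\varphi(z)}}\le\varphi(\bar v(t))^{-1/2}$$
for small $t$. Thus, $\varphi(\|v_\varepsilon(t)\|)\le t^{-2}$. Writing $g=v_\varepsilon(h-h^4)$, we get from (4)
$$v_\varepsilon(h)\le e^{|a|h^4}p_{h^4}*g,\qquad v_\varepsilon(h+u)\ge e^{-O(h^2)}p_{h^4+u}*g.$$
It remains to use $p_{h^4}\le(1+h^2)^{d/2}p_{h^4+u}$. □

Fix $\mu$, a time $T>1$, and a continuous $f:\mathbb R^d\to[0,1]$ with compact support. Put $Y_t^\varepsilon=\xi_t^\varepsilon f$.

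LEMMA 6.2. *For small $\delta>0$ and times in $[1/(2T),2T]$, we have:*

(i) *if $\varepsilon\le\delta$ and $0\le t'-t\le\delta^{6K}$, then*
$$P_\mu\{Y_t^\varepsilon>Y_{t'}^\varepsilon+\delta^{1/2}\}\le\exp(-\delta^{-1/2}),$$

(ii) *if $\varepsilon'\ge\varepsilon+\delta$ and $I$ is a closed interval of length at most $\delta^K$, then*
$$E_\mu\sup_{t,t'\in I,\ t\le t'}(Y_{t'}^\varepsilon-Y_t^{\varepsilon'})_+\lesssim e^{-1/\delta}.$$

PROOF. (i) Put $h=\delta^K$, and consider $\xi_u^\varepsilon f$ under $P_\nu$, where $u\in[h,2h]$. Let $Z$ be the same functional, formed after the neighborhood of each cluster is restricted to the ball of radius $2\delta$ around its root. Lemma 6.1(i) gives $v_\varepsilon(u,x)\le e^{-1/\delta}$ for $|x|\ge2\delta$. Hence, $Z\le\xi_u^\varepsilon f$ and
$$E_\nu(\xi_u^\varepsilon f-Z)\lesssim\|\nu\|e^{-1/\delta}.$$

Divide $\mathbb R^d$ into cubes of side $\delta$. The families of clusters rooted in different cubes are independent. Only $O(\delta^{-d})$ of the families affect $Z$, and changing one of them changes $Z$ by $O(\delta^d)$. The bounded differences inequality [16] gives
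$$P_\nu\{|Z-E_\nu Z|>\delta^{1/2}/9\}\le2\exp(-c\delta^{1-d})$$
for some $c\in(0,1)$. Since $d\ge2$, Markov's inequality now yields
$$P_\nu\{|\xi_u^\varepsilon f-E_\nu\xi_u^\varepsilon f|>\delta^{1/2}/3\}\lesssim(1+\|\nu\|)e^{-c/\delta}.$$
(When the two means differ by more than $\delta^{1/2}/9$, the right-hand side exceeds 1.)

By (5) and Lemma 6.1(ii),
$$E_\nu\xi_h^\varepsilon f\le E_\nu\xi_{h+t'-t}^\varepsilon f+h\lambda^df.$$
Apply these bounds with $\nu=\xi_{t-h}$, and note that $E_\mu\|\xi_{t-h}\|\lesssim1$.

(ii) For fixed $x$, let $\tau=\inf\{t\in I;\ \xi_tB_x^{\varepsilon'}=0\}$. Since the ball is open and $\xi$ is right-continuous, the infimum is attained when finite. By the strong Markov property and Lemma 6.1(i), the probability that $\xi_{t'}B_x^\varepsilon>0$ for some $t'\ge\tau$ in $I$ is at most
$$e^{-1/\delta}E_\mu[\|\xi_\tau\|;\ \tau\in I]\lesssim e^{-1/\delta}.$$
The supremum in (ii) is bounded by the integral of $f$ over the points $x$ for which this event occurs. Now use Fubini's theorem. □

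THEOREM 6.3. *Let $\xi$ have null support and satisfy* (1). *Then for every $\mu$, we have a.s. $P_\mu$*
$$\xi_t^\varepsilon/V_\varepsilon\to\xi_{t-}\quad\text{vaguely, for all }t>0.$$

PROOF. Fix $f$ and $T$ as above. Choose $q$, $\varepsilon_n$, $s_n$ and $h_n$ as in the proof of Theorem 5.1, so that
$$\varepsilon_n\lesssim q^{n/d},\qquad s_n\asymp q^{2n/(d-1)}.$$
Let $D_j=2^{-6Kj}\mathbb Z\cap[1/(2T),2T]$. For given $n$, let $j_1$ be the largest integer with $2^{-j_1}\ge\varepsilon_n$, and put $j_0=j_1\wedge\lceil3n\log_2(1/q)\rceil$. By the Borel–Cantelli lemma, the following three statements hold a.s. for all large $n$.

(a) If $t\le t'$ lie in the same closed interval of the partition $D_{j_1}$, then
$$Y_{t'}^{q\varepsilon_n}\le Y_t^{\varepsilon_n}+\varepsilon_n^{2d},\qquad Y_{t'}^{\varepsilon_n}\le Y_t^{\varepsilon_n/q}+\varepsilon_n^{2d}.$$
Here we apply Lemma 6.2(ii) with $\delta=(1-q)\varepsilon_n$. The probability of failure is $\lesssim\varepsilon_n^{-6K-2d}e^{-1/\delta}$.

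(b) If $j_0\le j<j_1$ and $t,t'\in D_{j+1}$ with $0\le t'-t\le2^{-6Kj}$, then
$$Y_t^{\varepsilon_n}\le Y_{t'}^{\varepsilon_n}+2^{-j/2}.$$
By Lemma 6.2(i), the probability of failure is $\lesssim\sum_j2^{6Kj}\exp(-2^{j/2})$, where the sum extends over $j\ge3n\log_2(1/q)$.

(c) For any fixed $\gamma>0$, the inequalities (12) hold at every point of $D_{j_0}$. This follows from Proposition 4.1, since $D_{j_0}$ has $O(q^{-18Kn})$ points and $\|\xi_t\|$ is a.s. bounded on $[0,2T]$.

Now let $t\in[1/T,T]$. Round $t$ down to $D_{j_1}$, and then round up successively to $D_{j_1-1},\dots,D_{j_0}$, ending at a point $t_n'$. Reversing all directions gives a point $t_n''\in D_{j_0}$. By (a) and (b),
$$Y_t^{q\varepsilon_n}\le Y_{t_n'}^{\varepsilon_n}+O(q^{3n/2}),\qquad Y_{t_n''}^{\varepsilon_n}\le Y_t^{\varepsilon_n/q}+O(q^{3n/2}).$$
Both points lie within $O(q^{6Kn/d})=o(s_n)$ of $t$. Hence, $t_n'-s_n$ and $t_n''-h_n$ tend to $t$ strictly from the left. By (c),
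$$\limsup_n q^{-n}Y_t^{q\varepsilon_n}\le\xi_{t-}f\le\liminf_n q^{-n}Y_t^{\varepsilon_n/q}.$$

If $\varepsilon_{n+1}<\varepsilon/q\le\varepsilon_n$, then $Y_t^\varepsilon\le Y_t^{q\varepsilon_n}$, and Lemma 3.3(ii) gives $V_\varepsilon\ge q^{n+d+1}$. Similarly, if $\varepsilon_n\le q\varepsilon<\varepsilon_{n-1}$, then $Y_t^\varepsilon\ge Y_t^{\varepsilon_n/q}$ and $V_\varepsilon\le q^{n-d-1}$. All limit points of $Y_t^\varepsilon/V_\varepsilon$ therefore lie between $q^{d+1}\xi_{t-}f$ and $q^{-d-1}\xi_{t-}f$. The exceptional set does not depend on $t$. It remains to let $q\to1$ and $T\to\infty$ along sequences, and to use a countable convergence-determining class of functions $f$. □

COROLLARY 6.4. *Under the hypotheses of Theorem* 6.3, *we have a.s. $\Lambda(S_t)=\xi_{t-}$ for all $t>0$. The support process has the strong Markov property at every finite optional time $\tau>0$ with $\xi_\tau=\xi_{\tau-}$ a.s. This includes all finite predictable times $\tau>0$, and all finite optional times $\tau>0$ when $\pi=0$.*

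PROOF. At such a time we have $\xi_\tau=\Lambda(S_\tau)$ a.s., and we may apply the strong Markov property of $\xi$. □

**7. Hitting bounds and normalization.** We return to an arbitrary mechanism and determine when the support is null. Put $G(y)=y\wedge\sqrt y$, and consider the equation
$$rM'(r)=-\kappa M(r)\,G\big(r^2\varphi(M(r)r^{-d})\big).\tag{13}$$
For $\varepsilon\le\frac12$, let $M_\varepsilon$ be the supremum of $M(1)$ over all positive solutions on $[\varepsilon,1]$ with $\kappa=1$.

THEOREM 7.1. *For any $\psi$ and $d$, we have:*

(i) $P_{\delta_0}\{\xi_1B_0^\varepsilon>0\}\asymp M_\varepsilon\wedge1$. *In particular, $\xi$ has null support iff $M_\varepsilon\to0$, and then $V_\varepsilon\asymp M_\varepsilon$.*

(ii) *If $\liminf_{z\to\infty}\varphi(2z)/\varphi(z)>1$, then $\xi$ has null support iff $\int_1^\infty\varphi(z)z^{-1-2/d}dz=\infty$, and then*
$$V_\varepsilon\asymp\Big(\int_1^\infty(\varphi(z)\wedge\varepsilon^{-2})\,z^{-1-2/d}\,dz\Big)^{-d/2}.$$

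For the proof, take $T=1$ in the definition of $W$. Given $m>0$, write
$$k(\rho)=\varphi(m\rho^{-d})^{1/2},\qquad\Gamma_m(r,r')=\int_r^{r'}G(\rho^2k^2)\,\frac{d\rho}\rho=\int_r^{r'}(\rho k^2\wedge k)\,d\rho.$$

LEMMA 7.2. *There are constants $c_0\in(0,1/e]$ and $C_0,K_0\ge1$ such that, for $m>0$ and $0<r\le r'\le1$:*

(i) *if $v_\varepsilon(s,r)\ge mr^{-d}$ for some $s\le r^2$, and $\Gamma_m(r,r')\le1$, then $v_\varepsilon(s',r')\ge c_0m(r')^{-d}$ for some $s'\le(r')^2$,*

(ii) *if $v(t)=U_tf$ with $f\in\mathcal F_\varepsilon$, $r\ge\varepsilon$ and $W(r)\le m$, then $W(r')\le C_0m$. If also $\Gamma_m(r,r')\ge K_0$, then $W(r')\le m/2$.*

PROOF. (i) Since $k$ is nonincreasing, we have for $\rho\in[r,r']$
$$1\ge\Gamma_m(r,\rho)\ge\int_0^{(\rho-r)k(\rho)}(y\wedge1)\,dy,$$
and so $(\rho-r)k(\rho)\le\frac32$. Apply Lemma 3.1(ii) with $u=(r'-r)^2$. Substituting $t=(\rho-r)^2$, we see that the integral in that lemma is
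$$\lesssim\int_r^{r'}(\rho-r)k^2\,d\rho\le\tfrac32\Gamma_m(r,r').$$
Furthermore, $(p_u*1_{B_0^r})(r')\gtrsim(r/r')^d$ and $s+u\le(r')^2$.

(ii) The first claim follows from Lemma 3.1(i). Now suppose that $W(r')>m/2$. We need to show that $\Gamma_m(r,r')\lesssim1$. By the first claim, $m/(2C_0)<W\le C_0m$ on $[r,r']$.

Fix $\rho\in(r,r']$ and $x$ with $|x|=\rho$. Put $z=m\rho^{-d}$ and $\ell=(\rho-r)/2$. On $B_x^\ell$ we have $v\lesssim z$ up to time 1, and $v(0)=0$. Choose $s\le1$ with $v(s,x)>z/(2C_0)$. Apply (3), stopping when $X$ leaves $B_x^\ell$ or $v$ falls to $c_1z$, where $c_1=e^{-|a|}/(4C_0)$. This gives
$$E\exp(-c_1k(\rho)^2\ell^2\tau)\gtrsim1,$$
where $\tau$ is the Brownian exit time from the unit ball. Hence, $(\rho-r)k(\rho)\lesssim1$. By (2) it follows that, for any fixed $L>1$,
$$\Gamma_m(r\vee(r'/L),r')\le L^{d/2}(r'-r)k(r')\lesssim1.$$

It remains to bound $\Gamma_m(r,r'/L)$ when $r'>Lr$. Choose $s'\le1$ with $v(s',r')>m(r')^{-d}/2$. If $L$ is a large enough constant, Lemma 3.1(i) forces $s'\ge(r'/L)^2$. By Lemma 2.1 and (4), we get $\lambda^dv(s)\gtrsim m$ for all $s\le s'$. For $r^2\le s\le s'$ we also have $v(s)\lesssim mp_{2s}$, so a fixed fraction of the mass lies where $v(s)\gtrsim ms^{-d/2}$. Integrating the evolution equation now yields
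$$m\gtrsim\int_{r^2}^{s'}\lambda^d\big[v(s)\varphi(v(s))\big]ds\gtrsim m\int_{r^2}^{s'}\varphi(ms^{-d/2})\,ds\ge m\Gamma_m(r,r'/L).\qquad\square$$

PROOF OF THEOREM 7.1. (i) Put $N_\kappa(\varepsilon)=1\wedge\sup M(1)$, where $M$ ranges over the positive solutions of (13) on $[\varepsilon,1]$. For fixed $\alpha\in(0,1]$, we have $G(y/\alpha^2)\ge G(y)/\alpha$. Thus, $\alpha^dM(r/\alpha)$ lies below the solution with parameter $\kappa/\alpha$ and the same value at $\alpha\varepsilon$. On $[\alpha,1]$, the latter solution has bounded logarithmic derivative whenever it is below 1. Hence,
$$N_\kappa(\varepsilon)\lesssim N_{\kappa/\alpha}(\alpha\varepsilon)\le N_{\kappa/\alpha}(\varepsilon).\tag{14}$$

For the upper bound, let $v(t)=U_tf$ with $f\in\mathcal F_\varepsilon$. Solve (13) with $\kappa=\kappa_1=(\log2)/K_0$ and $M(\varepsilon)=W(\varepsilon)$. Let $r_j\le1$ be the successive points where $M(r_j)=2^{-j}M(\varepsilon)$. Then $\Gamma_{M(r_j)}(r_j,r_{j+1})\ge K_0$, and Lemma 7.2(ii) gives $W(r_j)\le M(r_j)$ by induction. Consequently $W(1)\le2C_0M(1)$. By Lemma 2.1 and monotone convergence,
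$$v_\varepsilon(1,0)\wedge1\lesssim N_{\kappa_1}(\varepsilon).$$

For the lower bound, let $M$ be any solution on $[\varepsilon/\kappa_2,1]$ with $\kappa=\kappa_2=c_0^{-1}\log(1/c_0)>1$. Divide this interval at the successive points where $M$ has decreased by a factor $c_0$. On every resulting subinterval $[r,r']$, (2) gives $\Gamma_{M(r)}(r,r')\le1$. Since $v_\varepsilon(0,\varepsilon/\kappa_2)=\infty$, iteration of Lemma 7.2(i) yields $v_\varepsilon(s,1)\ge c_0M(1)$ for some $s\le1$. Hence, by Lemma 3.1(ii),
$$v_\varepsilon(1,0)\gtrsim N_{\kappa_2}(\varepsilon/\kappa_2).$$

By (14), the two bounds combine to $v_\varepsilon(1,0)\wedge1\asymp N_1(\varepsilon)$, which proves the first claim. The others follow from Lemma 2.1 and Theorem 3.4(i).

(ii) Let $M$ solve (13) with $\kappa=1$, and use $z=Mr^{-d}$ as a new variable. With $y=r^2\varphi(z)$, we have $-dz/z=(d+G(y))\,dr/r$. Since $G(y)/(y(d+G(y)))\asymp1\wedge y^{-1}$,
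$$M(1)^{-2/d}-M(\varepsilon)^{-2/d}\asymp\int_{M(1)}^{M(\varepsilon)\varepsilon^{-d}}\big(\varphi(z)\wedge r(z)^{-2}\big)z^{-1-2/d}\,dz.$$
Also $d+G(y)\ge\sqrt y$, and so
$$\varepsilon\le r(z)\le\varepsilon+\int_z^\infty\frac{dx}{x\sqrt{\varphi(x)}}.$$
By hypothesis, the last integral is $\lesssim\varphi(z)^{-1/2}$ for $z\ge1$. Thus, $M(1)$ is bounded, and $\varphi(z)\wedge r(z)^{-2}\asymp\varphi(z)\wedge\varepsilon^{-2}$ for $z\ge1$. The contribution of $z<1$ is $o(M(1)^{-2/d})$ as $M(1)\to0$, because $\varphi(0)=0$. Letting $M(\varepsilon)\to\infty$, we obtain
$$1+M_\varepsilon^{-2/d}\asymp1+\int_1^\infty(\varphi(z)\wedge\varepsilon^{-2})z^{-1-2/d}\,dz,$$
and the assertion follows from (i). □

For $\psi(z)=z^{1+\beta}$, the support is therefore null exactly when $d\ge2/\beta$, in agreement with [1]. We conclude with the explicit normalization in the critical case. Logarithmic decay of this kind is classical for the evolution equation (cf. [5]).

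COROLLARY 7.3. *Let $d\ge2$ and $\psi(z)=z^{1+2/d}$, and put $c_d=\frac{\pi d}2(1+2/d)^{d/2}$. Then a.s.*
$$(|\log\varepsilon|/c_d)^{d/2}\,\xi_t^\varepsilon\to\xi_{t-}\quad\text{vaguely, for all }t>0.$$

PROOF. By scaling, $\lambda^dv_\varepsilon(t)=V_{\varepsilon/\sqrt t}$. Differentiate at $t=1$, and use the convergence $v_\varepsilon(1)/V_\varepsilon\to p_1$, which is dominated by Lemma 3.2(i). We get
$$\frac\varepsilon2\,\frac{dV_\varepsilon}{d\varepsilon}=\lambda^d\big[v_\varepsilon(1)^{1+2/d}\big]\sim V_\varepsilon^{1+2/d}\,\lambda^d\big[p_1^{1+2/d}\big]=\frac d{4c_d}V_\varepsilon^{1+2/d}.$$
Hence, $V_\varepsilon^{-2/d}\sim|\log\varepsilon|/c_d$, and Theorem 6.3 applies. □

For $d=2$, this identifies the limit of the normalizing function $m(\varepsilon)=|\log\varepsilon|V_\varepsilon$ in [8] as $2\pi$.
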